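\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{A short proof of the strengthened Chang's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carenini and Franchi showed that the subspace in Chang's lemma for $\F_p^n$ can
be chosen so that every character outside it has small correlation with the set
in a cosetwise $\ell^1$ sense. We give a short, self-contained proof of their
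theorem, with the same dimension bound $2\eps^{-2}\log(1/\alpha)$. The subspace
is any maximizer of one explicit functional, and its properties follow from
Taylor's theorem and the Cauchy--Schwarz inequality. We also give short proofs
of their localized counting lemma and of their extension to finite abelian
groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chang's lemma \cite{Chang} says that the frequencies at which a set of density
$\alpha$ has a large Fourier coefficient are generated by a number of characters
that is only logarithmic in $1/\alpha$. It was devised in connection with
Freiman's theorem and is now a standard tool. It enters, for example, into work
on Roth's theorem \cite{Sanders}, on Boolean functions of small spectral norm
\cite{GS}, and on the Bogolyubov--Ruzsa theorem \cite{HKL}. Carenini and Franchi
\cite{CF} recently found that its conclusion can be strengthened at no cost in
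the bound. The purpose of this paper is to give a simpler proof of their result.

Until Section~\ref{sec:groups} we work in $\F_p^n$, where $p$ is prime.
Logarithms are natural, and $\E$ denotes a uniform average, taken over the whole
domain when no range is shown. For $\xi\in\F_p^n$ and $f:\F_p^n\to\mathbb C$, put
\[
\chi_\xi(x)=e^{2\pi i\langle\xi,x\rangle/p},
\qquad
\widehat f(\xi)=\E_{x\in\F_p^n}f(x)\overline{\chi_\xi(x)},
\]
where $\langle\xi,x\rangle=\sum_j\xi_jx_j$. The classical lemma then reads as
follows.

\begin{thm}[Chang's lemma]\label{thm:chang}
If $A\subseteq\F_p^n$ has density $\alpha>0$ and $0<\eps<1$, then some subspace
of dimension at most $2\eps^{-2}\log(1/\alpha)$ contains every $\xi$ with
$|\widehat{\one_A}(\xi)|>\eps\alpha$.
\end{thm}

\subsection{Strengthened Chang's lemma}
For a subspace $V\le\F_p^n$, let $V^\perp$ be the set of $x$ such that
$\langle\xi,x\rangle=0$ for all $\xi\in V$. The coefficient
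$\widehat{\one_A}(\xi)$ is the average of the correlations of $A$ with $\chi_\xi$
on the cosets of $V^\perp$. The main theorem of \cite{CF} bounds the average of
their absolute values, and so implies Theorem~\ref{thm:chang} by the triangle
inequality.

\begin{thm}[Strengthened Chang's lemma {\cite[Theorem 1.3]{CF}}]\label{thm:main}
If $A\subseteq\F_p^n$ has density $\alpha>0$ and $0<\eps<1$, then some subspace
$V\le\F_p^n$ of dimension at most $2\eps^{-2}\log(1/\alpha)$ satisfies
\begin{equation}\label{eq:main}
\E_{C\in\F_p^n/V^\perp}
\Bigl|\E_{x\in C}\one_A(x)\overline{\chi_\xi(x)}\Bigr|\le\eps\alpha
\qquad\text{for all }\xi\notin V.
\end{equation}
\end{thm}

We show that $V$ can be specified in one step: it suffices to maximize the
relative entropy of the distribution of $A$ among the cosets of $V^\perp$, after
subtracting $\eps^2/2$ for each dimension of $V$.

\subsection{Localized counting}
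The application given in \cite{CF} concerns the form
\begin{equation}\label{eq:lambda}
\begin{split}
\Lambda_4(f_1,f_2,f_3,f_4)
&=\E_{x_1+x_2=x_3+x_4}f_1(x_1)f_2(x_2)\overline{f_3(x_3)f_4(x_4)}\\
&=\sum_{\xi\in\F_p^n}\widehat f_1(\xi)\widehat f_2(\xi)
\overline{\widehat f_3(\xi)\widehat f_4(\xi)},
\end{split}
\end{equation}
which counts additive quadruples. It says that the coset densities of $A$ predict
this count even after each coset is given an arbitrary bounded weight.

\begin{prop}[Localized counting {\cite[Proposition 1.5]{CF}}]\label{prop:counting}
Take $A$, $\eps$ and $V$ as in Theorem~\ref{thm:main}, and let $g(x)$ be the
density of $A$ in $x+V^\perp$. If $q_1,\dots,q_4:\F_p^n\to\mathbb C$ have modulus
at most $1$ and are constant on each coset of $V^\perp$, then
\[
\bigl|\Lambda_4(q_1\one_A,\dots,q_4\one_A)-\Lambda_4(q_1g,\dots,q_4g)\bigr|
\le\eps^2\alpha^3.
\]
\end{prop}

\subsection{Structure of the paper}
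Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. The
other two sections are supplements. Section~\ref{sec:counting} deduces
Proposition~\ref{prop:counting}, and Section~\ref{sec:groups} treats finite
abelian groups.

\section{Proof of the strengthened Chang's lemma}\label{sec:proof}

We begin by placing the argument among earlier ones. Chang derived her lemma from
Rudin's inequality. An entropy proof on the Boolean cube was found by
Impagliazzo, Moore and Russell \cite{IMR} and shortened by Hambardzumyan and Li
\cite{HL} using Pinsker's inequality, while Lee \cite{Lee} gave a proof through
entropy maximization. The only previous proof of Theorem~\ref{thm:main} that we
know is the boosting argument of \cite{CF}. It builds a chain of subspaces
together with a chain of auxiliary measures. Each step selects a phase on every
coset, assembles the phases into a test function, reweights the current measure
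by it, and checks that the result is again a probability measure constant on the
appropriate cosets. The number of steps is bounded using a chord inequality for
the logarithm, an estimate for the binary entropy function, and the
non-negativity of relative entropy.

The proof below needs no auxiliary measures, phases, test functions or iteration.
It works with the coset densities of $A$ themselves, and characters appear only
in its last lines. It is modelled on the entropy proofs of regularity lemmas by
Tao \cite[Section 4]{Tao} and Pascadi \cite[Appendix C]{Pascadi}, the second of
which is also phrased as an optimization. Neyman \cite{Neyman} uses the same
entropy increments to bound the variation of a martingale. Two ingredients have
counterparts in \cite{CF}: the final passage from coset averages to characters is
observed in Remark~2.2 there, and an analogous entropy, for weights indexed by
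signs, is the potential in Theorem~4.2 there.

For a non-negative function $g$ of mean $1$ on a finite set, write
\[
\Ent(g)=\E g\log g,
\]
with $0\log0=0$. The one estimate we need is a case of Pinsker's inequality. We
prove it by a computation familiar from convex optimization (see, for instance,
\cite{Nesterov}).

\begin{lem}\label{lem:convex}
Let $g$ and $g+u$ be non-negative functions of mean $1$ on a finite set, and
suppose that $u$ sums to zero on each level set of $g$. Then
\[
(\E|u|)^2\le2\bigl(\Ent(g+u)-\Ent(g)\bigr).
\]
\end{lem}

\begin{proof}
The hypotheses force $u=0$ wherever $g=0$, and such points contribute zero to the
averages below. Elsewhere $g+tu>0$ for $0\le t<1$. Thus $\varphi(t)=\Ent(g+tu)$
is continuous on $[0,1]$ and smooth on $[0,1)$, and
$\varphi'(0)=\E u(1+\log g)=0$. By Taylor's theorem,
$\varphi''(t)=2(\varphi(1)-\varphi(0))$ for some $t\in(0,1)$. By Cauchy--Schwarz,
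\[
(\E|u|)^2\le\E(g+tu)\cdot\E\frac{u^2}{g+tu}=\varphi''(t).\qedhere
\]
\end{proof}

For a function $f$ on $\F_p^n$ and a subspace $V$, let $f_V(x)$ be the average of
$f$ over $x+V^\perp$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h=\one_A/\alpha$, and let $V$ be a subspace maximizing
\begin{equation}\label{eq:functional}
\Ent(h_V)-\frac{\eps^2}{2}\dim V.
\end{equation}
The zero subspace gives the value $0$, and $h_V$ has mean $1$ and is at most
$1/\alpha$. Hence
\[
\frac{\eps^2}{2}\dim V\le\Ent(h_V)\le\log\frac1\alpha,
\]
which is the dimension bound.

Given $\xi\notin V$, put $V'=\operatorname{span}(V,\xi)$ and $u=h_{V'}-h_V$. On
each coset $C$ of $V^\perp$, the function $h_V$ is constant and $u$ sums to zero.
So Lemma~\ref{lem:convex} and the choice of $V$ give
\[
(\E|u|)^2\le2\bigl(\Ent(h_{V'})-\Ent(h_V)\bigr)\le\eps^2.
\]
Finally, $\chi_\xi$ is constant on the cosets of $(V')^\perp$ and, as
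$\xi\notin V$, sums to zero on $C$. Therefore
\begin{equation}\label{eq:coset}
\Bigl|\E_C h\,\overline{\chi_\xi}\Bigr|
=\Bigl|\E_C h_{V'}\overline{\chi_\xi}\Bigr|
=\Bigl|\E_C u\,\overline{\chi_\xi}\Bigr|
\le\E_C|u|.
\end{equation}
Averaging over $C$ and multiplying by $\alpha$ gives \eqref{eq:main}.
\end{proof}

\begin{rem}
The same subspace satisfies a stronger, mean-square bound. Let $C$ be a coset of
$V^\perp$ that meets $A$, and let $m$ be the value of $h_V$ on $C$. Applying
Lemma~\ref{lem:convex} on $C$ to the functions $1$ and $1+u/m$, and using
\eqref{eq:coset}, we get
\[
m\Bigl|\E_{A\cap C}\overline{\chi_\xi}\Bigr|^2
\le\frac1m\Bigl(\E_C|u|\Bigr)^2
\le2\Bigl(\E_C h_{V'}\log h_{V'}-m\log m\Bigr).
\]
Cosets that miss $A$ contribute nothing to $\Ent(h_{V'})-\Ent(h_V)$, so averaging
over $C$ yields
\[
\sum_{C:\,A\cap C\ne\varnothing}\frac{|A\cap C|}{|A|}\,
\Bigl|\E_{A\cap C}\overline{\chi_\xi}\Bigr|^2\le\eps^2
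\qquad\text{for all }\xi\notin V.
\]
Inequality \eqref{eq:main} is this statement with both squares removed, and
follows from it by Cauchy--Schwarz.
\end{rem}

\section{Proof of the localized counting lemma}\label{sec:counting}

The deduction in \cite{CF} uses Fourier expansions on $V^\perp$ and on the
quotient by $V^\perp$. A single expansion on $\F_p^n$ is enough.

\begin{proof}[Proof of Proposition~\ref{prop:counting}]
Put $f_j=q_j\one_A$, so that $q_jg=(f_j)_V$. Averaging over the cosets of
$V^\perp$ multiplies the Fourier transform by $\one_V$. By \eqref{eq:lambda}, the
difference to be estimated is therefore
\[
\sum_{\xi\notin V}\widehat f_1(\xi)\widehat f_2(\xi)
\overline{\widehat f_3(\xi)\widehat f_4(\xi)}.
\]
On each coset $q_j$ is a constant of modulus at most $1$, so \eqref{eq:main}
gives $|\widehat f_j(\xi)|\le\eps\alpha$ for $\xi\notin V$. We use this for
$j=1,2$. For the other two factors, Cauchy--Schwarz and Parseval give
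$\sum_\xi|\widehat f_3(\xi)\widehat f_4(\xi)|\le\alpha$. The sum thus has modulus
at most $\eps^2\alpha^3$.
\end{proof}

\section{Strengthened Chang's lemma for finite abelian groups}\label{sec:groups}

Let $G$ be a finite abelian group, and write its dual $\widehat G$ additively.
For $\Delta\subseteq\widehat G$, let $\langle\Delta\rangle$ be the set of
combinations of its elements with coefficients in $\{-1,0,1\}$. The set $\Delta$
is \emph{dissociated} if no non-trivial combination of this kind is zero.

In this setting, Carenini and Franchi replace cosets by weights. By a
\emph{system of rank $r$} we mean a dissociated set $\Delta$ of size $r$ together
with functions $g_\sigma:G\to[0,\infty)$, for $\sigma\in\{\pm1\}^r$, such that
\[
\E_{x\in G}g_\sigma(x)=1
\quad\text{and}\quad
\operatorname{supp}\widehat{g_\sigma}\subseteq\langle\Delta\rangle
\quad\text{for all }\sigma,
\qquad
\E_\sigma g_\sigma(x)=1\quad\text{for all }x.
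\]

\begin{thm}[{\cite[Theorem 4.2]{CF}}]\label{thm:groups}
If $A\subseteq G$ has density $\alpha>0$ and $0<\eps<1$, then some system of rank
at most $2\eps^{-2}\log(1/\alpha)$ satisfies
\[
\E_\sigma\Bigl|\E_{x\in A}g_\sigma(x)\overline{\eta(x)}\Bigr|\le\eps
\qquad\text{for all }\eta\notin\langle\Delta\rangle.
\]
\end{thm}

Here the saving is smaller. We keep the potential and the splitting of weights
from \cite{CF}, and only observe that Lemma~\ref{lem:convex} supplies the
estimate.

\begin{proof}
To each system attach the function $m(\sigma)=\E_{x\in A}g_\sigma(x)$. It has
mean $1$ and takes values in $[0,1/\alpha]$, so $\Ent(m)\le\log(1/\alpha)$. Every
system with $\Ent(m)\ge\eps^2r/2$ therefore obeys the required bound on the rank
$r$. The system of rank $0$ is of this kind, and we choose one of this kind with
$r$ as large as possible.

Let $\eta\notin\langle\Delta\rangle$. Choose $\theta_\sigma$ of modulus $1$ such
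that $c(\sigma)=\theta_\sigma\E_{x\in A}g_\sigma(x)\overline{\eta(x)}$ is real
and non-negative, and put
\[
g_{\sigma,\pm}=\bigl(1\pm\Re(\theta_\sigma\overline\eta)\bigr)g_\sigma.
\]
These two functions are non-negative, their average is $g_\sigma$, and their
Fourier transforms are supported in $\langle\Delta\cup\{\eta\}\rangle$. Each has
mean $1$ because $\widehat{g_\sigma}(\eta)=0$. Also $\Delta\cup\{\eta\}$ is
dissociated, because $\pm\eta\notin\langle\Delta\rangle$. We thus have a system
of rank $r+1$, whose attached function is
$m'(\sigma,\pm)=m(\sigma)\pm c(\sigma)$. By the maximality of $r$, and by
Lemma~\ref{lem:convex} with $g(\sigma,\pm)=m(\sigma)$ and
$u(\sigma,\pm)=\pm c(\sigma)$,
\[
\frac{\eps^2}{2}(r+1)>\Ent(m')\ge\Ent(m)+\frac12(\E c)^2
\ge\frac{\eps^2}{2}r+\frac12(\E c)^2.
\]
Hence $\E c\le\eps$, as claimed.
\end{proof}

\end{document}
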